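\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{org}{Organization of the article}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of localization for Killing foliations]{A short proof of the localization formula for Killing foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Atiyah-Bott-Berline-Vergne type formula of Goertsches, Nozawa and T\"oben, which localizes transverse integrals on a Killing foliation to the closed leaves. The proof consists of Stokes' theorem and a rescaling in a single foliated chart. It uses no Thom isomorphism, Borel type localization theorem, saturated tubular neighborhood or Gaussian estimate.
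\end{abstract}

\maketitle

\tableofcontents

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}
\section{Introduction}

\subsection{Background and motivation}

The formula of Atiyah-Bott \cite{AB} and Berline-Vergne \cite{BV} expresses the integral of an equivariantly closed form through data on the fixed point set. For a Killing foliation, the leaf closures are the orbits of a transverse action of an abelian Lie algebra $\mfa$, and the fixed points are the closed leaves. Building on \cite{GT,Toeben}, Goertsches, Nozawa and T\"oben \cite{GNT} established the corresponding formula. They used it to compute volumes of Sasakian manifolds and secondary characteristic numbers.

Their proof transfers the method of Atiyah and Bott to basic cohomology. It needs the Borel type localization theorem of \cite{GT}, the basic Thom isomorphism of \cite{Toeben}, an equivariant basic Thom form, and a homotopy argument on saturated tubular neighborhoods. The extensions by Casselmann-Fisher \cite{CF} for K-contact manifolds and by Lin-Sjamaar \cite{LS,LSThom} for other isometric transverse actions also rest on Thom isomorphisms. Our aim is to prove the formula in full without these tools.

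\subsection{Main result: localization by a cutoff and a rescaling}

We reprove the following theorem. Its terms are explained in Sections~\ref{sec:basic} and~\ref{sec:formula}.

\begin{thmintro}[{\cite[Section 3.4]{GNT}}]\label{thm:intro}
On an oriented manifold $M$, consider an oriented transversely complete Killing foliation $\F$ of dimension $p$, with structural Killing algebra $\mfa$ and compact space of leaf closures. Let $i_k:C_k\to M$ be the components of the union of the closed leaves. If $\eta$ is a relatively closed $p$-form with compact support and $\sigma\in H_\mfa(M,\F)$, then
\[
\int_M\eta\wedge\sigma
=\sum_k\int_{C_k}i_k^*\eta\wedge\frac{i_k^*\sigma}{e_\mfa(\nu C_k,\F)}
=\sum_k l_k\int_{C_k/\F}\frac{i_k^*\sigma}{e_\mfa(\nu C_k,\F)}
\]
as rational functions on $\mfa$. Here $l_k$ is the integral of $\eta$ over a leaf of $\F|C_k$ with trivial holonomy.
\end{thmintro}

The proof runs as follows. Take $X\in\mfa$ vanishing only on the closed leaves, let $\lambda$ be its dual basic $1$-form, and let $f$ be a compactly supported function on $\RR$ with $f(0)=1$. By Stokes' theorem, inserting
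\[
\chi_s=f\big(s^{-2}(|X|^2-d\lambda)\big)
\]
in the integral does not change it. As $s\to0$, the form $\chi_s$ tends to integration over the $C_k$ against the inverse Euler form. This limit holds when tested on \emph{every} compactly supported form, basic or not, closed or not. It can therefore be checked in one chart, where the global behavior of the leaves plays no role. In particular, the first equality needs neither completeness nor the Killing condition (Theorem~\ref{thm:loc}).

\subsection{Relation to earlier arguments}

Inserting $\exp(-t(|X|^2-d\lambda))$ and rescaling the normal directions is Bismut's proof of the classical formula \cite{Bismut}; see also \cite{Witten} and \cite[Section 7.2]{BGV}. Proposition~\ref{prop:limit} is a cutoff version of his limit formula. The closest work in the foliated setting is that of Colombo, Dimitrov, Martelli and Zaffaroni \cite[Section 2.2]{CDMZ}. They use this exponential to derive the formula, with boundary terms, for a flow contained in an action of a torus of rank $(\dim M+1)/2$, where the localization set consists of isolated circles. We treat leaves of any dimension, possibly noncompact, and non-isolated closed leaves.

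Representatives of $1$ supported near the zero set go back to Paradan \cite{Paradan}. A function of the equivariant differential of a $1$-form, with the division trick of Lemma~\ref{lem:cutoff}, appears in \cite[Section 9]{Lavaud}. Taking this function compactly supported keeps our rescaled integrands in a fixed compact set, so no decay estimate is needed. Finally, we find $X$ by Sard's theorem rather than by an orbit type stratification. We know no reference for this elementary step.

\begin{org}
Section~\ref{sec:basic} fixes notation. Section~\ref{sec:formula} describes the zero set and its Euler form and states the formula. Section~\ref{sec:proof} contains the proof.
\end{org}

\section{Equivariant basic forms}\label{sec:basic}

\subsection{Transverse Killing fields}

Manifolds are second countable and have no boundary. Let $M$ be oriented, and let $\F$ be a Riemannian foliation on $M$ of dimension $p$ and codimension $q$, with transverse metric $g$. Locally $\F$ is given by a projection $P\times T\to T$, where $P$ is a $p$-ball and $g$ comes from a Riemannian metric on $T$. We call $T$ a \emph{local quotient}.

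A form on $M$ is \emph{basic} if it is locally pulled back from $T$. A section of $TM/T\F$ is a \emph{transverse Killing field} if it is locally the pull-back of a Killing field of $T$. Brackets, the Levi-Civita connection $\nabla$, and the operators $\iota_X$ and $L_X$ on basic forms are all computed on local quotients.

Throughout, $\mfa$ is a finite-dimensional abelian Lie algebra acting by transverse Killing fields. We use the same letter for an element of $\mfa$ and its field.

\subsection{Equivariant basic cohomology and integration}

For $X\in\mfa$, the operator $d_X=d-\iota_X$ is an odd derivation of the algebra of basic forms, and $d_X^2=-L_X$. The polynomial maps $\sigma$ from $\mfa$ to the $\mfa$-invariant basic forms make up a complex with differential $(d_\mfa\sigma)(X)=d_X\sigma(X)$. Its cohomology is $H_\mfa(M,\F)$ \cite{GT}.

A $p$-form $\eta$ is \emph{relatively closed} if $d\eta$ vanishes whenever $p$ of its arguments are tangent to $\F$. The integral of a form of mixed degree means that of its top component.

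\begin{lemma}\label{lem:stokes}
If $\eta$ is relatively closed with compact support, then $\int_M\eta\wedge d_X\beta=0$ for all basic forms $\beta$ and all $X\in\mfa$.
\end{lemma}

\begin{proof}
Basic forms of degree $q+1$ vanish, so the component of degree $q$ of $d_X\beta$ is $d\beta_{q-1}$. Evaluating on a basis that contains $p$ vectors tangent to $\F$ shows that $d\eta\wedge\beta_{q-1}=0$. Hence $\eta\wedge d\beta_{q-1}=\pm d(\eta\wedge\beta_{q-1})$, and Stokes' theorem applies.
\end{proof}

The polynomial $X\mapsto\int_M\eta\wedge\sigma(X)$ thus depends only on the class of $\sigma$. It is the transverse integral denoted $\int_{(\F,\eta)}\sigma$ in \cite{GNT}.

\section{The localization formula}\label{sec:formula}

\subsection{The zero set}

Write $Z(X)\subset M$ for the zero set of $X\in\mfa$, and put $C=\bigcap_{X\in\mfa}Z(X)$. Call $X$ \emph{generic} if $Z(X)=C$.

\begin{lemma}\label{lem:generic}
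The generic elements are dense in $\mfa$.
\end{lemma}

\begin{proof}
Let $X,Y\in\mfa$, and consider $\varphi=g(X,Y)/|Y|^2$ on $M\setminus Z(Y)$. Suppose that $V=X-tY$ vanishes at a point $x\notin Z(Y)$. Since $V$ is Killing and commutes with $Y$, at $x$ we have
\[
d\big(g(V,Y)\big)(w)=g(\nabla_wV,Y)=-g(\nabla_YV,w)=-g(\nabla_VY,w)=0
\]
for all $w$. As $\varphi-t=g(V,Y)/|Y|^2$, the number $t$ is a critical value of $\varphi$. By Sard's theorem, $Z(X-tY)=Z(X)\cap Z(Y)$ for almost every $t$. Apply this successively to the members $Y$ of a basis of $\mfa$, with $t$ arbitrarily small.
\end{proof}

Let $z$ be a zero of a Killing field $X$ on a local quotient, and let $A=(\nabla X)_z$, which is skew-symmetric. Isometries preserve geodesics, so the local flow $\phi_t$ of $X$ satisfies
\begin{equation}\label{eq:linear}
\phi_t(\exp_zv)=\exp_z(e^{tA}v).
\end{equation}
The zero set near $z$ is therefore $\exp_z(\ker A)$, and $A$ is invertible on its normal space (cf.\ \cite{Kobayashi}). Taking $X$ generic, we see that $C$ is a closed submanifold and a union of leaves. Let $i_k:C_k\to M$ be its components. Only finitely many of them meet a given compact set.

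\subsection{The equivariant basic Euler form}

The normal bundle $\nu C_k$ inherits from $\nabla$ a metric connection $D$, whose curvature we denote by $R$. For $X\in\mfa$, let $A_X$ be the skew-symmetric endomorphism of $\nu C_k$ induced by $\nabla X$. On a local quotient, the flow of $X$ fixes the image of $C_k$ pointwise and acts on its normal bundle by $e^{tA_X}$, preserving $D$. Thus
\begin{equation}\label{eq:parallel}
DA_X=0,\qquad A_XR=RA_X.
\end{equation}
For generic $X$ the endomorphism $A_X$ is invertible, so $\nu C_k$ is orientable and has even rank $2m$, where $m$ depends on $k$. Orient $C_k$ and $\nu C_k$ so that together they give the orientation of $M$. The \emph{equivariant basic Euler form} is
\begin{equation}\label{eq:euler}
e_\mfa(\nu C_k,\F)(X)=(2\pi)^{-m}\Pf(R-A_X),
\qquad\text{where }\Pf\begin{pmatrix}0&a\\-a&0\end{pmatrix}=a.
\end{equation}
This agrees, signs included, with \cite[Appendix A.1]{GNT}. By \eqref{eq:parallel}, its component of degree zero is constant on $C_k$. This component is a polynomial in $X$ that does not vanish at generic elements. Hence $1/e_\mfa(\nu C_k,\F)$ is a basic form on $C_k$ that depends rationally on $X$ and is regular at generic elements.

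\subsection{Killing foliations}\label{sec:killing}

A Riemannian foliation of a connected manifold is \emph{transversely complete} if, for some bundle-like metric, the geodesics orthogonal to the leaves are defined for all time. It then has a complete bundle-like metric \cite[Proposition 15.1]{AM}. It is \emph{Killing} if its Molino sheaf is constant, and the global sections of that sheaf form its \emph{structural Killing algebra} $\mfa$.

Two classical facts about transversely complete Killing foliations give Theorem~\ref{thm:intro} its meaning. We use nothing else from the structure theory.
\begin{enumerate}
\item The algebra $\mfa$ is abelian and consists of transverse Killing fields. The leaf closures are submanifolds whose tangent spaces are spanned by $T\F$ and $\mfa$ (\cite[Theorem 5.2]{Molino}, \cite[Section 4.1]{GT}). So $C$ is the union of the closed leaves.
\item Since the leaves in $C_k$ are closed, $C_k/\F$ is a Hausdorff orbifold. Its charts are local transversals of $\F|C_k$ modulo their finite holonomy groups \cite{Reinhart}.
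\end{enumerate}
If $\F$ is oriented, we orient $C_k/\F$ so that the leaf orientation followed by that of $C_k/\F$ gives the orientation of $C_k$. In a chart $S/\Gamma$, the orbifold integral of a basic form is $|\Gamma|^{-1}$ times its integral over $S$.

\subsection{Statement of the formula}

Theorem~\ref{thm:intro} is contained in the following result.

\begin{thm}\label{thm:loc}
Let $\F$ be a Riemannian foliation of an oriented manifold $M$, and let an abelian Lie algebra $\mfa$ act by transverse Killing fields. Let $\eta$ be a relatively closed $p$-form with compact support, and let $\sigma\in H_\mfa(M,\F)$. Then, in the fraction field of $S(\mfa^*)$,
\begin{equation}\label{eq:loc}
\int_M\eta\wedge\sigma=\sum_k\int_{C_k}i_k^*\eta\wedge\frac{i_k^*\sigma}{e_\mfa(\nu C_k,\F)}.
\end{equation}
Suppose in addition that $\F$ is an oriented transversely complete Killing foliation with compact space of leaf closures, and that $\mfa$ is its structural Killing algebra. Then the $k$-th summand equals
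\begin{equation}\label{eq:loc2}
l_k\int_{C_k/\F}\frac{i_k^*\sigma}{e_\mfa(\nu C_k,\F)},\qquad l_k=\int_{L_k}\eta,
\end{equation}
for any leaf $L_k$ of $\F|C_k$ with trivial holonomy.
\end{thm}

When $C_k=L_k$ is a single leaf, give it the leaf orientation. Then $R=0$, and in a suitable oriented orthonormal frame $-A_X$ is block diagonal with blocks $\left(\begin{smallmatrix}0&-\alpha^k_j(X)\\ \alpha^k_j(X)&0\end{smallmatrix}\right)$. The $\alpha_j^k\in\mfa^*$ are the weights of \cite{GNT}, and \eqref{eq:euler} gives the following.

\begin{cor}
If the closed leaves in Theorem~\ref{thm:intro} are isolated, then
\[
\int_M\eta\wedge\sigma=(-2\pi)^{q/2}\sum_kl_k\,\frac{i_k^*\sigma}{\prod_j\alpha_j^k}.
\]
\end{cor}

\begin{ex}
On $S^3\subset\CC^2$, let $H_j$ generate the rotation of $z_j$, for $j=0,1$. Let $\F$ be the orbit foliation of $\xi=w_0H_0+w_1H_1$, where $w_j>0$, and let $\eta$ be the multiple of the standard contact form with $\eta(\xi)=1$. Take $X=H_0\bmod\xi$ and $\sigma(X)=d\eta-\eta(H_0)$. The circle $z_0=0$ contributes nothing. On the circle $z_1=0$ we have $l=2\pi/w_0$, $\sigma(X)=-1/w_0$ and $e_\mfa(X)=-w_1/(2\pi w_0)$. We recover the known value $\int_{S^3}\eta\wedge d\eta=4\pi^2/(w_0w_1)$.
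\end{ex}

\section{Proof of the localization formula}\label{sec:proof}

\subsection{The cutoff form}

Let $\gamma=u+\nu$ be an even form, where $u$ is a function and $\nu$ has only components of positive degree. For $f\in C^\infty(\RR)$, define $f(\gamma)$ by the finite sum $\sum_jf^{(j)}(u)\,\nu^j/j!$. This is multiplicative in $f$ and commutes with pull-backs. For basic $\gamma$, the Leibniz rule gives $d_Xf(\gamma)=f'(\gamma)\wedge d_X\gamma$.

Fix a generic $X\in\mfa$ and a smooth function $f$ supported in $[-1,1]$ with $f(0)=1$. For $s>0$, consider the basic forms
\[
\lambda=g(X,\cdot\,),\qquad \gamma=-d_X\lambda=|X|^2-d\lambda,\qquad \chi_s=f(s^{-2}\gamma).
\]
Since $X$ is Killing, $d_X\gamma=L_X\lambda=0$. The form $\chi_s$ vanishes where $|X|>s$.

\begin{lemma}\label{lem:cutoff}
Let $\eta$ be relatively closed with compact support, and let $\alpha$ be a basic form with $d_X\alpha=0$. Then $\int_M\eta\wedge\alpha=\int_M\eta\wedge\alpha\wedge\chi_s$ for every $s>0$.
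\end{lemma}

\begin{proof}
Write $1-f(u)=u\,h(u)$ with $h$ smooth. Then
\[
\alpha-\alpha\wedge\chi_s=s^{-2}\gamma\wedge h(s^{-2}\gamma)\wedge\alpha
=-s^{-2}d_X\big(\lambda\wedge h(s^{-2}\gamma)\wedge\alpha\big),
\]
and Lemma~\ref{lem:stokes} applies.
\end{proof}

\subsection{The limit of the cutoff form}

\begin{prop}\label{prop:limit}
For every compactly supported form $\psi$ on $M$,
\[
\lim_{s\to0}\int_M\psi\wedge\chi_s=\sum_k\int_{C_k}\frac{i_k^*\psi}{e_\mfa(\nu C_k,\F)(X)}.
\]
\end{prop}

\begin{proof}
If $\supp\psi$ misses $C=Z(X)$, then $\chi_s$ vanishes on it for small $s$. By a partition of unity, we may therefore assume that $\psi$ is supported in a small neighborhood of a point of some $C_k$. If $m=0$, then $\chi_s=1$ there and the claim is trivial. So let $m\geq1$.

\emph{Coordinates.} Let $Z$ be the image of $C_k$ in a local quotient $T$. Choose coordinates $z_i$ on $Z$ and an oriented orthonormal frame $e_1,\dots,e_{2m}$ of its normal bundle. The map $(z,v)\mapsto\exp_z(\sum v_ae_a)$ gives coordinates on $T$. Our neighborhood becomes $W\times\{|v|<\varepsilon\}$, where $W=P\times Z$ is open in $C_k$.

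Write $\partial_a=\partial/\partial v_a$ and $\partial_i=\partial/\partial z_i$. Let $A=A(z)$ be the matrix of $A_X$, and let $\theta_{ab}=g(e_a,\nabla e_b)$ be the connection matrix of $D$. By \eqref{eq:linear},
\[
X=\sum_a(Av)_a\,\partial_a .
\]
The lines $t\mapsto(z,tv)$ are geodesics, so $\nabla_{\partial_b}\partial_a=0$ at $v=0$. Hence, at $v=0$, the coefficients of the metric satisfy
\begin{equation}\label{eq:metric}
g_{ab}=\delta_{ab},\qquad g_{ai}=0,\qquad
\partial_b\,g_{ai}=g(\partial_a,\nabla_{\partial_i}\partial_b)=\theta_{ab}(\partial_i).
\end{equation}

\emph{Rescaling.} Let $\rho_s(w,v)=(w,sv)$ on $W\times\RR^{2m}$. By \eqref{eq:metric}, the form
\[
\lambda_s:=s^{-2}\rho_s^*\lambda
=\sum_a(Av)_a\Big(\sum_bg_{ab}(z,sv)\,dv_b+\sum_i\frac{g_{ai}(z,sv)}{s}\,dz_i\Big)
\]
extends smoothly to $s=0$, with value
\[
\lambda_0=\langle Av,Dv\rangle,\qquad Dv=dv+\theta v.
\]
Since $\rho_s$ preserves $X$, the form $\gamma_s:=s^{-2}\rho_s^*\gamma=-d_X\lambda_s$ also extends smoothly. Using $DA=0$ and $D^2v=Rv$, we find
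\begin{equation}\label{eq:gamma0}
\gamma_0=|Av|^2-d\lambda_0=\langle Av,(A-R)v\rangle+\omega,
\qquad \omega=\sum_{a,b}A_{ab}\,Dv_a\wedge Dv_b.
\end{equation}

As $A$ is invertible, $|X|\geq c|v|$ on $\supp\psi$ for some $c>0$. So the forms $\rho_s^*\psi\wedge f(\gamma_s)$, extended by zero, are all supported in $K\times\{|v|\leq1/c\}$, where $K$ is the projection of $\supp\psi$ to $W$. On this compact set they converge uniformly as $s\to0$. Therefore
\[
\int_M\psi\wedge\chi_s=\int_{W\times\RR^{2m}}\rho_s^*\psi\wedge f(\gamma_s)
\;\longrightarrow\;\int_Wi_k^*\psi\wedge\int_{\RR^{2m}}f(\gamma_0).
\]

\emph{The fiber integral.} Expand $f(\gamma_0)$ in powers of $\omega$. We have $\omega^{m+1}=0$ and $\omega^m/m!=2^m\Pf(A)\,Dv_1\wedge\dots\wedge Dv_{2m}$, and lower powers of $\omega$ do not contain all the $dv_a$. Hence
\begin{equation}\label{eq:fiber}
\int_{\RR^{2m}}f(\gamma_0)=2^m\Pf(A)\int_{\RR^{2m}}f^{(m)}\big(\langle Av,(A-R)v\rangle\big)\,dv.
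\end{equation}
Polar coordinates and integration by parts give
\[
\int_{\RR^{2m}}f^{(m)}(|v|^2)\,dv=\frac{\pi^m}{(m-1)!}\int_0^\infty f^{(m)}(u)\,u^{m-1}\,du=(-\pi)^m.
\]
Let $E$ be a small real skew-symmetric matrix commuting with $A$. Then $A^{T}(A-E)$ is symmetric and positive definite, and the positive square root of its determinant is $\Pf(A)\Pf(A-E)$. A linear change of variables yields
\[
\int_{\RR^{2m}}f^{(m)}\big(\langle Av,(A-E)v\rangle\big)\,dv=\frac{(-\pi)^m}{\Pf(A)\Pf(A-E)}.
\]
The Taylor series of the two sides at $E=0$ agree. By \eqref{eq:parallel}, we may substitute the matrix of $2$-forms $R$ for $E$ in these series. Thus \eqref{eq:fiber} equals
\[
\frac{(-2\pi)^m}{\Pf(A-R)}=\frac{(2\pi)^m}{\Pf(R-A)}=\frac{1}{e_\mfa(\nu C_k,\F)(X)}.\qedhere
\]
\end{proof}

\subsection{Integration along the closed leaves}

\begin{lemma}\label{lem:leaves}
Under the additional hypotheses of Theorem~\ref{thm:loc}, the integral $l_k=\int_L\eta$ is the same for all leaves $L$ of $\F|C_k$ with trivial holonomy, and
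\[
\int_{C_k}i_k^*\eta\wedge\beta=l_k\int_{C_k/\F}\beta
\]
for every basic form $\beta$ on $C_k$.
\end{lemma}

\begin{proof}
The orbifold $B=C_k/\F$ is connected, and it is compact because it is closed in the space of leaf closures. The leaves with trivial holonomy form its regular part $B^\circ$. The holonomy groups preserve orientation, so in each chart the singular set is a finite union of submanifolds of codimension at least two. Hence $B^\circ$ is a connected manifold, and $B^\circ$ and its preimage $C_k^\circ$ have full measure.

The projection $\tau:C_k^\circ\to B^\circ$ is a submersion whose fibers are the oriented leaves. It is proper on $C_k^\circ\cap\supp\eta$, since $\supp\eta$ is compact and $B$ is Hausdorff. So the fiber integral $\tau_*\eta:L\mapsto\int_L\eta$ is a smooth function, and $d\tau_*\eta=\pm\tau_*d\eta$. The last form involves only values of $d\eta$ on tuples with $p$ vectors tangent to $\F$, so it vanishes. Thus $\tau_*\eta$ is a constant $l_k$. On $C_k^\circ$ we have $\beta=\tau^*\bar\beta$, and Fubini's theorem gives
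\[
\int_{C_k}i_k^*\eta\wedge\beta=\int_{B^\circ}(\tau_*\eta)\,\bar\beta=l_k\int_{B^\circ}\bar\beta=l_k\int_B\beta .
\]
The last equality holds because a chart $S\to S/\Gamma$ is a $|\Gamma|$-fold covering over $B^\circ$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}

Represent $\sigma$ by a closed equivariant basic form, and let $X$ be generic. Apply Lemma~\ref{lem:cutoff} to $\alpha=\sigma(X)$ and Proposition~\ref{prop:limit} to $\psi=\eta\wedge\sigma(X)$. This gives
\[
\int_M\eta\wedge\sigma(X)=\lim_{s\to0}\int_M\eta\wedge\sigma(X)\wedge\chi_s
=\sum_k\int_{C_k}i_k^*\eta\wedge\frac{i_k^*\sigma(X)}{e_\mfa(\nu C_k,\F)(X)}.
\]
Both ends are rational functions of $X$, and they agree on a dense set by Lemma~\ref{lem:generic}. This proves \eqref{eq:loc}. Lemma~\ref{lem:leaves} turns each summand into \eqref{eq:loc2}.\qed

\begin{thebibliography}{99}

\bibitem{AM} J.~A. \'Alvarez L\'opez and X.~M. Masa, \emph{Morphisms between complete Riemannian pseudogroups}, Topology Appl. \textbf{155} (2008), 544--604.

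\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{BV} N.~Berline and M.~Vergne, \emph{Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci. Paris \textbf{295} (1982), 539--541.

\bibitem{Bismut} J.-M. Bismut, \emph{Localization formulas, superconnections, and the index theorem for families}, Comm. Math. Phys. \textbf{103} (1986), 127--166.

\bibitem{CF} L.~Casselmann and J.~M. Fisher, \emph{Localization for $K$-contact manifolds}, arXiv:1703.00333.

\bibitem{CDMZ} E.~Colombo, V.~Dimitrov, D.~Martelli and A.~Zaffaroni, \emph{Equivariant localization in supergravity in odd dimensions}, arXiv:2502.15624.

\bibitem{GNT} O.~Goertsches, H.~Nozawa and D.~T\"oben, \emph{Localization of Chern-Simons type invariants of Riemannian foliations}, arXiv:1508.07973.

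\bibitem{GT} O.~Goertsches and D.~T\"oben, \emph{Equivariant basic cohomology of Riemannian foliations}, arXiv:1004.1043.

\bibitem{Kobayashi} S.~Kobayashi, \emph{Fixed points of isometries}, Nagoya Math. J. \textbf{13} (1958), 63--68.

\bibitem{Lavaud} P.~Lavaud, \emph{Equivariant cohomology and localization formula in supergeometry}, arXiv:math/0402068.

\bibitem{LS} Y.~Lin and R.~Sjamaar, \emph{Cohomological localization for transverse Lie algebra actions on Riemannian foliations}, arXiv:1806.01908.

\bibitem{LSThom} Y.~Lin and R.~Sjamaar, \emph{A Thom isomorphism in foliated de Rham theory}, arXiv:2001.11848.

\bibitem{Molino} P.~Molino, \emph{Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem{Paradan} P.-\'E. Paradan, \emph{Formules de localisation en cohomologie \'equivariante}, Compositio Math. \textbf{117} (1999), 243--293.

\bibitem{Reinhart} B.~L. Reinhart, \emph{Closed metric foliations}, Michigan Math. J. \textbf{8} (1961), 7--9.

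\bibitem{Toeben} D.~T\"oben, \emph{Localization of basic characteristic classes}, arXiv:1011.4826.

\bibitem{Witten} E.~Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. \textbf{9} (1992), 303--368.

\end{thebibliography}

\end{document}
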